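\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Compactness of super Ricci flows]{Compactness of super Ricci flows via trees of conjugate heat kernels}
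\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bamler's compactness theorem for $H$-concentrated metric flow pairs, which implies that pointed super Ricci flows of a fixed dimension subconverge in the $\IF$-distance.
Each flow is described, up to a small error, by a finite tree of conjugate heat kernels.
The Wasserstein distances between these kernels are monotone in time, so Helly's selection theorem applies to them.
An explicit formula then turns closeness of these distances into closeness of the flows.
No continuity theory for time-slices is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Introduction}
Riemannian metrics $(g_t)_{t \in I}$ on a closed manifold form a super Ricci flow if
\[ \partial_t g_t + 2 \Ric_{g_t} \geq 0. \]
Bamler \cite{Bam23} proved that pointed flows of this kind are precompact once the dimension is fixed, with no assumption on curvature or volume.
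The limits are \emph{metric flows}: families of metric spaces $\XX_t$ linked by probability measures $\nu_{x;s}$, which play the role of conjugate heat kernels.
His structure theory for limits of Ricci flows \cite{Bam20b} starts from this theorem.

The purpose of this paper is to prove the theorem by a short and elementary argument.
We will:
\begin{enumerate}[label=\arabic*.]
\item Attach to each flow a finite tree of conjugate heat kernels, whose shape is the same for all flows under consideration.
\item Show that two flows are close, in a pointwise sense, at all times at which the distances between the kernels in their trees nearly agree.
\item Obtain the limit flow directly from this pointwise closeness.
\end{enumerate}

\subsection{History}
Gromov's precompactness theorem \cite{Gro99} is proved by choosing finite nets, making their distance matrices converge, and gluing spaces along these nets.
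Versions for metric measure spaces are due to Gromov, to Sturm \cite{Stu06}, and to Greven, Pfaffelhuber and Winter \cite{GPW09}.
The last paper characterizes precompactness through the distribution of the masses of small balls.

For Ricci flows, Hamilton \cite{Ham95} obtained smooth limits under bounds on curvature and injectivity radius.
McCann and Topping \cite{MT10} characterized super Ricci flows by a monotonicity of the Wasserstein distance, and Sturm \cite{Stu18} proved compactness for uniformly bounded families of synthetic super Ricci flows.
The result that we reprove is \cite[Theorem~7.4, Corollary~7.5]{Bam23}, and we know of no earlier proof other than the original one.
More recently, Fang and Li \cite{FL25} used the monotone Wasserstein distances between conjugate heat kernels to define a spacetime metric on a closed Ricci flow.
They proved Gromov--Hausdorff compactness for this metric and related their limits to Bamler's.

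The proof in \cite{Bam23} first establishes compactness of single time-slices (Subsections~2.5, 4.1).
It then shows that nearby slices of one flow are almost isometric when their average distances nearly agree (4.2), and fills in missing times by a future completion (4.4).
It proves that the $\IF$-distance is complete (5.3, 5.4).
Finally, it obtains convergence on finite sets of times and extends it to the times in between, using the almost isometries and the almost monotonicity of the average distance (7.2, 7.3).

Several of our ingredients come from that paper.
Lemmas~\ref{Lem_closed}, \ref{Lem_monotone}, \ref{Lem_points} and \ref{Lem_mass} are versions of statements in its Subsections~2.5, 3.2, 3.4 and 4.1, and we include their proofs.
Formula (\ref{eq_glue}) adapts Gromov's gluing along nets; a related formula is used in \cite[Subsection~4.2]{Bam23} to glue two slices of one flow.
Inequalities resembling (\ref{eq_close}) are derived there from convergence, for fixed times and on compact sets (5.4, 7.3).
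Chaining ambient spaces together is the usual device in completeness proofs \cite{Stu06, GPW09, Bam23}.
Approximating a Markov process by a finite tree is also an old idea, familiar from stochastic optimization \cite{PP12}.

\subsection{Overview}
A \emph{metric flow pair} is a metric flow together with a conjugate heat flow $(\mu_t)$, which serves as a basepoint.
The class $\IF^J_I(H,V,b,r)$ consists of the pairs over $I$ that satisfy a concentration bound and a condition at the final time.
The distance $d^J_{\IF}$ may ignore a small set of times, but none of the times in $J$.
Definitions are given in Section~\ref{sec_prelim}.

\begin{Theorem}[Theorem~\ref{Thm_main}]
If the interval $I$ is bounded and $J \subset I$ is finite, then $\IF^J_I(H,V,b,r)$ is compact with respect to $d^J_{\IF}$.
\end{Theorem}

\begin{Theorem}[Corollary~\ref{Cor_SRF}]
Every sequence of super Ricci flows on closed $n$-manifolds over $(-T,0]$, each equipped with a conjugate heat kernel based at time $0$, has a subsequence that $\IF$-converges to a metric flow pair.
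\end{Theorem}

The difficulty is that uncountably many time-slices must be controlled at once, while a metric flow has no world lines along which a net could be moved.
We let conjugate heat kernels stand in for world lines.
In Section~\ref{sec_trees} we fix a fine grid of times and approximate $\mu_t$ at the last grid time by $N$ points.
We approximate the kernel of each of these points at the preceding grid time by $N$ further points, and so on.
Between grid times the kernels of the resulting tree are almost point masses, so they form a moving net.
Their mutual distances are finitely many bounded monotone functions of time.

In Section~\ref{sec_close} we make these functions converge by Helly's theorem and glue the slices of two flows along their moving nets.
The gluing gives an estimate for \emph{every} pair of points:
\[ W_1(\nu^1_{x;s}, \nu^2_{y;s}) \leq d_t(x,y) + \eps, \qquad x \in \XX^1_t, \quad y \in \XX^2_t. \]
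Such estimates add up along a sequence, so the kernels of the limit are simply limits of Cauchy sequences.
We never construct an almost isometry between two slices of the same flow.
Neither the future completion nor the passage from finitely many times to all times is needed.

The main results are stated precisely and proved in Section~\ref{sec_main}.
The compactness proof uses only the axioms of a metric flow and textbook measure theory.
For the application to smooth flows we quote the two heat kernel estimates of \cite{Bam20a} that verify these axioms.
We do not treat the supplementary results \cite[Theorems~7.6, 7.8]{Bam23}, which describe the limit at the exceptional times.

\section{Preliminaries} \label{sec_prelim}
\subsection{Wasserstein distance, variance and mass distribution}
Let $(X,d)$ be a complete, separable metric space.
We write $D(x,\rho)$ for closed balls and $\PP(X)$ for the Borel probability measures on $X$.
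The distance $W_1(\alpha,\alpha')$ is the infimum of $\int d \, dq$ over all couplings $q$ of $\alpha, \alpha' \in \PP(X)$.
It is unchanged by isometric embeddings of $X$.

We use the following facts about measures with finite first moment \cite[Chapters~4--6]{Vil09}.
The infimum is attained, $W_1$ is a complete metric, and convergence in $W_1$ implies weak convergence.
Moreover,
\begin{equation} \label{eq_KR}
 W_1(\alpha,\alpha') = \sup_f \int f \, d(\alpha - \alpha'),
\end{equation}
where $f$ ranges over all $1$-Lipschitz functions or, equivalently, over the bounded ones.
In particular, $W_1$ is \emph{convex}: for measurable families $\alpha_\xi, \alpha'_\xi$ and a probability measure $q$,
\[ W_1 \Big( \int \alpha_\xi \, dq(\xi), \int \alpha'_\xi \, dq(\xi) \Big) \leq \int W_1(\alpha_\xi, \alpha'_\xi) \, dq(\xi). \]

The {\bf variance} is
\[ \Var(\alpha,\alpha') := \iint d^2(x,y) \, d\alpha(x) \, d\alpha'(y), \qquad \Var(\alpha) := \Var(\alpha,\alpha). \]
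It is lower semicontinuous under weak convergence.
By averaging, there is a point $o$ with $\int d^2(o,\cdot) \, d\alpha \leq \Var(\alpha)$; we call it a {\bf center} of $\alpha$.
By the Cauchy--Schwarz inequality,
\begin{equation} \label{eq_CS}
 \int W_1(\delta_x, \alpha) \, d\alpha(x) = \iint d(x,y) \, d\alpha(x) \, d\alpha(y) \leq \sqrt{\Var(\alpha)}.
\end{equation}

The total mass of the points whose $\rho$-ball is light is denoted by
\[ \omega_\alpha(\rho,\beta) := \alpha \big( \{ x \in X \; : \; \alpha(D(x,\rho)) < \beta \} \big). \]
The set on the right is open, because $x \mapsto \alpha(D(x,\rho))$ is upper semicontinuous.

\begin{Lemma} \label{Lem_closed}
If $\alpha^i \to \alpha$ weakly and $\omega_{\alpha^i}(\rho,\beta) \leq \theta$ for all $i$, then $\omega_\alpha(\rho,\beta) \leq \theta$.
\end{Lemma}

\begin{proof}
Recall that $\alpha(A) \geq \limsup_i \alpha^i(A)$ for closed sets $A$.
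Let
\[ G^i := \{ x \; : \; \alpha^i(D(x,\rho)) \geq \beta \}, \qquad G := \bigcap_{k} \overline{\bigcup_{i \geq k} G^i}. \]
Each of these nested closures has $\alpha$-measure at least $1-\theta$, so $\alpha(G) \geq 1-\theta$.
If $x \in G$ and $\eta > 0$, then infinitely many $G^i$ meet $D(x,\eta)$, and $\alpha^i(D(x,\rho+\eta)) \geq \beta$ for these $i$.
Hence $\alpha(D(x,\rho+\eta)) \geq \beta$.
Letting $\eta \to 0$ gives $\alpha(D(x,\rho)) \geq \beta$ for all $x \in G$.
\end{proof}

\subsection{Metric flows}
The definitions in this subsection and the next are those of \cite[Sections~3, 5, 7]{Bam23}.
Let $\Phi(a) := (4\pi)^{-1/2} \int_{-\infty}^a e^{-z^2/4} \, dz$, regarded as a homeomorphism $[-\infty,\infty] \to [0,1]$.

\begin{Definition} \label{Def_flow}
A {\bf metric flow} $\XX$ over $I' \subset \IR$ consists of complete, separable metric spaces $(\XX_t,d_t)$, $t \in I'$, and measures $\nu_{x;s} \in \PP(\XX_s)$, given for $x \in \XX_t$ and $s \leq t$ in $I'$, such that:
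\begin{enumerate}[label=(\arabic*)]
\item \label{ax_1} $\nu_{x;t} = \delta_x$ for $x \in \XX_t$.
\item \label{ax_2} Let $s < t$ and $\sigma \geq 0$, and let $u : \XX_s \to [0,1]$ be Borel.
If $\sigma > 0$, assume that $u = \Phi \circ f$ for a $\sigma^{-1/2}$-Lipschitz function $f : \XX_s \to \IR$.
Then for all $x,y \in \XX_t$
\begin{equation} \label{eq_gradient}
 \int u \, d\nu_{x;s} \leq \Phi \bigg( \Phi^{-1} \Big( \int u \, d\nu_{y;s} \Big) + \frac{d_t(x,y)}{\sqrt{t-s+\sigma}} \bigg).
\end{equation}
\item \label{ax_3} $\nu_{z;s} = \int \nu_{x;s} \, d\nu_{z;t}(x)$ for $s \leq t \leq t'$ and $z \in \XX_{t'}$.
\end{enumerate}
The flow is {\bf $H$-concentrated} if for all $s \leq t$ and $x,y \in \XX_t$
\begin{equation} \label{eq_H}
 \Var(\nu_{x;s}, \nu_{y;s}) \leq d_t^2(x,y) + H(t-s).
\end{equation}
\end{Definition}

Inequality (\ref{eq_gradient}) restates the condition in \cite[Definition~3.2]{Bam23} that $x \mapsto \int u \, d\nu_{x;s}$ is constant or is $\Phi$ composed with a $(t-s+\sigma)^{-1/2}$-Lipschitz function.

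For $\alpha \in \PP(\XX_t)$ and $s \leq t$ we write
\[ \alpha_s := \int \nu_{x;s} \, d\alpha(x). \]
A family $\mu_t \in \PP(\XX_t)$ is a {\bf conjugate heat flow} if $(\mu_t)_s = \mu_s$ whenever $s \leq t$.
By Property~\ref{ax_3}, each {\bf conjugate heat kernel} $(\nu_{x;s})_{s \leq t}$ is a conjugate heat flow.

\begin{Lemma} \label{Lem_monotone}
Let $\XX$ be $H$-concentrated, let $s \leq t$, and let $\alpha, \alpha' \in \PP(\XX_t)$ have finite variance. Then
\[ \Var(\alpha_s) \leq \Var(\alpha) + H(t-s), \qquad W_1(\alpha_s, \alpha'_s) \leq W_1(\alpha,\alpha'). \]
\end{Lemma}

\begin{proof}
The first bound is the integral of (\ref{eq_H}) against $\alpha \otimes \alpha$.
For the second, let $s<t$ and let $f : \XX_s \to \IR$ be bounded and $1$-Lipschitz.
For $\lambda > 0$, Property~\ref{ax_2} with $\sigma = \lambda^{-2}$ shows that
\[ x \longmapsto \lambda^{-1} \Phi^{-1} \Big( \int \Phi(\lambda f) \, d\nu_{x;s} \Big) \]
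is $1$-Lipschitz.
As $\lambda \searrow 0$, these functions converge pointwise to $x \mapsto \int f \, d\nu_{x;s}$, which is therefore $1$-Lipschitz as well.
Now apply (\ref{eq_KR}).
\end{proof}

\subsection{\texorpdfstring{Metric flow pairs and the $\IF$-distance}{Metric flow pairs and the F-distance}}
Let $I$ be an interval with $t_{\max} := \sup I < \infty$, and let $J \subset I$.
A {\bf metric flow pair} over $I$, fully defined over $J$, consists of the following data:
a metric flow $\XX$ over a set $I'$ with $J \subset I' \subset I$ and $|I \setminus I'| = 0$, and a conjugate heat flow $(\mu_t)_{t \in I'}$ with $\supp \mu_t = \XX_t$ for all $t \in I'$.
We denote the pair by $\XX$ as well, and we carry superscripts over to $\mu$, $\nu$ and $I'$.
Two pairs are identified if they are isomorphic after removing a null set of times disjoint from $J$.

\begin{Definition} \label{Def_dF}
The {\bf $\IF$-distance} $d^J_{\IF}(\XX^1,\XX^2)$ is the infimum of all $\rho > 0$ for which the following exist:
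\begin{itemize}
\item a measurable set $S$ with $J \subset S \subset I^{\prime,1} \cap I^{\prime,2}$ and $|I \setminus S| \leq \rho^2$;
\item for each $t \in S$, isometric embeddings of $\XX^1_t, \XX^2_t$ into a metric space $Z_t$, and a coupling $q_t$ of $\mu^1_t, \mu^2_t$,
\end{itemize}
such that for all $s \leq t$ in $S$
\[ \int_{\XX^1_t \times \XX^2_t} W_1(\nu^1_{x;s}, \nu^2_{y;s}) \, dq_t(x,y) \leq \rho. \]
Here $W_1$ is computed in $Z_s$. We always suppress the embeddings from the notation.
\end{Definition}

The triangle inequality for $d^J_{\IF}$ is routine.
One intersects the two sets of times, glues the ambient spaces along the slices of the middle flow, composes the couplings, and uses $\rho_1^2 + \rho_2^2 \leq (\rho_1+\rho_2)^2$.
We need it only to know that compactness is the same as sequential compactness.

\begin{Definition} \label{Def_class}
Let $H, V \geq 0$, $r > 0$ and $b : (0,1] \to (0,1]$.
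The set $\IF^J_I(H,V,b,r)$ consists of the classes of $H$-concentrated pairs that satisfy the following condition.
\begin{enumerate}[label=(\alph*)]
\item If $t_{\max} \in J$, then $\Var(\mu_{t_{\max}}) \leq Vr^2$ and $\omega_{\mu_{t_{\max}}}(\theta r, b(\theta)) \leq \theta$ for all $\theta \in (0,1]$.
\item If $t_{\max} \notin J$, then $\limsup_{t \nearrow t_{\max}} \Var(\mu_t) \leq Vr^2$.
\end{enumerate}
\end{Definition}

Condition (a) spells out the requirement, in \cite[Definition~7.1]{Bam23}, that the final slice lies in the set denoted there by $\mathbb{M}_r(V,b)$.

\section{Trees of conjugate heat kernels} \label{sec_trees}
In this section we approximate a metric flow pair by finitely many conjugate heat kernels.

Throughout Sections~\ref{sec_trees} and \ref{sec_close} we fix a bounded interval $I$, a finite set $J \subset I$, and $H,V,b$.
We also fix a set $I' \subset I$ of full measure that contains $J$, and that contains $t_{\max}$ only if $t_{\max} \in J$.
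All times are taken from $I'$.
Let $\FF(I')$ be the collection of pairs defined over $I'$ that satisfy Definition~\ref{Def_class} with $r = 1$.
By Lemma~\ref{Lem_monotone}, every such pair satisfies
\begin{equation} \label{eq_Var_mu}
 \Var(\mu_t) \leq V + H(t_{\max} - t).
\end{equation}
So all measures $\mu_t$ and $\nu_{x;s}$ have variance at most $C := 1 + V + H|I|$.

\subsection{Approximation by point masses}
An {\bf $N$-point average} is a measure $\frac1N \sum_{a=1}^N \delta_{x_a}$, where repetitions are allowed.

\begin{Lemma} \label{Lem_points}
Let $\theta, \beta > 0$. Suppose that $\Var(\alpha) \leq C$ and $\omega_\alpha(\theta,\beta) \leq \theta$.
Then for every integer $N \geq (\beta\theta)^{-1}$ there is an $N$-point average within $W_1$-distance $2\theta + \sqrt{2C\theta}$ of $\alpha$.
\end{Lemma}

\begin{proof}
Let $G := \{ x : \alpha(D(x,\theta)) \geq \beta \}$, and let $Y \subset G$ be a maximal set with pairwise distances $> 2\theta$.
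The balls $D(y,\theta)$, $y \in Y$, are disjoint, so $\# Y \leq \beta^{-1}$.
Partition $G$ into Borel sets $G_y \subset D(y,2\theta)$.
From each $G_y$, move the mass $\lfloor N \alpha(G_y) \rfloor / N$ to $y$.
The total cost is at most $2\theta$.
The remaining mass is at most $\theta + (\beta N)^{-1} \leq 2\theta$, and we move it to a center of $\alpha$.
By the Cauchy--Schwarz inequality this costs at most $\sqrt{2C\theta}$.
All weights of the resulting measure are multiples of $1/N$.
\end{proof}

The hypothesis on $\omega_\alpha$ becomes automatic after flowing backwards for a short time.

\begin{Lemma} \label{Lem_mass}
Let $\XX$ be $H$-concentrated, $\theta \in (0,1)$, $s < t$ and $4H(t-s) \leq \theta^3$.
If $\alpha \in \PP(\XX_t)$ and $\Var(\alpha) \leq C$, then $\omega_{\alpha_s}(\theta,\beta) \leq \theta$, where
\[ \beta := \frac12 \Phi \Big( {-\frac{2R}{\sqrt{t-s}}} \Big), \qquad R := \sqrt{2C/\theta}. \]
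\end{Lemma}

\begin{proof}
Let $B$ be the closed $R$-ball around a center of $\alpha$, so that $\alpha(B) \geq 1 - \theta/2 \geq \frac12$.
Let $A := \{ y \in \XX_s : \alpha_s(D(y,\theta)) < \beta \}$, and fix $x \in B$.

Suppose that $\nu_{x;s}(D(y,\theta)) \geq \frac12$ for some $y$.
Then (\ref{eq_gradient}) with $\sigma = 0$ gives $\nu_{x';s}(D(y,\theta)) \geq 2\beta$ for all $x' \in B$.
Hence $\alpha_s(D(y,\theta)) \geq \beta$, which means that $y \notin A$.

Every $y \in A$ therefore satisfies $\int d_s^2(y,\cdot) \, d\nu_{x;s} \geq \theta^2/2$, and so
\[ \tfrac12 \theta^2 \, \nu_{x;s}(A) \leq \Var(\nu_{x;s}) \leq H(t-s) \leq \tfrac14 \theta^3. \]
Thus $\nu_{x;s}(A) \leq \theta/2$ for all $x \in B$, and $\alpha_s(A) \leq \theta/2 + \alpha(\XX_t \setminus B) \leq \theta$.
\end{proof}

\begin{Corollary} \label{Cor_points}
Fix $\eta > 0$ and a time $s$.
If $N$ is sufficiently large, then for every pair in $\FF(I')$ the measure $\mu_s$ lies within $W_1$-distance $\eta$ of an $N$-point average.
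Given also a time $t > s$, the same holds for all measures $\nu_{x;s}$, $x \in \XX_t$.
The lower bound on $N$ depends neither on the pair nor on $x$.
\end{Corollary}

\begin{proof}
Choose $\theta \in (0,1)$ with $2\theta + \sqrt{2C\theta} \leq \eta$.
By Lemma~\ref{Lem_points}, it suffices to find a uniform $\beta > 0$ such that these measures satisfy $\omega(\theta,\beta) \leq \theta$.
If $s = t_{\max}$, take $\beta = b(\theta)$.
Otherwise, since $I'$ is dense in $I$, we can fix a time $t' > s$ with $4H(t'-s) \leq \theta^3$; in the case of the kernels we also require $t' \leq t$.
Apply Lemma~\ref{Lem_mass} to $\alpha = \mu_{t'}$ or $\alpha = \nu_{x;t'}$.
\end{proof}

\subsection{Construction of the tree}
We index the tree by words $w$ in the letters $1,\ldots,N$.
The length of $w$ is $|w|$, and $\emptyset$ is the empty word.
For $k \geq |w|$, let $L_k(w)$ be the set of words of length $k$ that begin with $w$.

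\begin{Proposition} \label{Prop_tree}
Let $\eps \in (0,1)$, let $t_1 > \ldots > t_m$ be times, and set $t_0 := t_{\max}$.
There is an $N$ such that every pair in $\FF(I')$ contains points $x_w \in \XX_{t_{|w|}}$, $1 \leq |w| \leq m$, with the following properties.
Write $\nu_{w;t} := \nu_{x_w;t}$ and $\nu_{\emptyset;t} := \mu_t$.
\begin{enumerate}[label=(\alph*)]
\item \label{tree_a} If $|w| \leq k \leq m$ and $t \leq t_k$, then
\[ W_1 \bigg( \nu_{w;t}, \; \frac1{\# L_k(w)} \sum_{v \in L_k(w)} \nu_{v;t} \bigg) \leq \eps. \]
\item \label{tree_b} If $|w| \leq m$ and $t \leq t_{|w|}$, then $W_1(\nu_{w;t}, \mu_t) \leq 2mNC$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose $N$ such that Corollary~\ref{Cor_points} applies, with $\eta = \eps/m$, to $\mu_{t_1}$ and to the measures $\nu_{x;t_{k+1}}$ for $x \in \XX_{t_k}$, $1 \leq k < m$.
We proceed by induction on the length of the words.
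Given $w$ with $|w| = k < m$, put $\alpha := \nu_{w;t_{k+1}}$ and choose $x_{w1}, \ldots, x_{wN} \in \XX_{t_{k+1}}$ with
\begin{equation} \label{eq_children}
 W_1 \Big( \alpha, \; \frac1N \sum_{a=1}^N \delta_{x_{wa}} \Big) \leq \frac{\eps}{m}.
\end{equation}
By Lemma~\ref{Lem_monotone} we have $W_1(\nu_{w;t}, \frac1N \sum_a \nu_{wa;t}) \leq \eps/m$ for all $t \leq t_{k+1}$.
Applying this on at most $m$ successive levels, and using convexity, gives Assertion~\ref{tree_a}.

The function $x \mapsto W_1(\delta_x,\alpha)$ is $1$-Lipschitz.
So (\ref{eq_KR}), (\ref{eq_CS}) and (\ref{eq_children}) imply
\[ \frac1N \sum_{a=1}^N W_1(\delta_{x_{wa}}, \alpha) \leq \sqrt{C} + \eps \leq 2C. \]
Each term of the sum is therefore at most $2NC$.
By Lemma~\ref{Lem_monotone}, $W_1(\nu_{wa;t}, \nu_{w;t}) \leq 2NC$ for all $t \leq t_{k+1}$.
Summing along the path to the root gives Assertion~\ref{tree_b}.
\end{proof}

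\section{Closeness of metric flow pairs} \label{sec_close}
In this section we introduce a pointwise notion of closeness.
We show that every sequence in $\FF(I')$ has a subsequence whose members are close to one another, and that this notion allows us to take limits.

\subsection{Comparing two flows}

\begin{Definition}
Two pairs $\XX^1, \XX^2$ are {\bf $\eps$-close over $S$} if for each $t \in S$ the slices $\XX^1_t, \XX^2_t$ can be embedded isometrically into a complete, separable metric space $(Z_t,d_t)$ in such a way that
\begin{equation} \label{eq_close}
 W_1(\mu^1_t, \mu^2_t) \leq \eps, \qquad W_1(\nu^1_{x;s}, \nu^2_{y;s}) \leq d_t(x,y) + \eps
\end{equation}
for all $s \leq t$ in $S$ and all $x \in \XX^1_t$, $y \in \XX^2_t$.
\end{Definition}

Suppose that this holds for a measurable set $S \supset J$.
Integrating the second inequality against an optimal coupling of $\mu^1_t, \mu^2_t$ gives
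\begin{equation} \label{eq_close_dF}
 d^J_{\IF}(\XX^1,\XX^2) \leq \max \big\{ 2\eps, \, |I \setminus S|^{1/2} \big\}.
\end{equation}

The next proposition is the main step of the proof.
It uses Helly's selection theorem: a uniformly bounded sequence of non-decreasing functions on a subset of $\IR$ has a subsequence that converges at every point.

\begin{Proposition} \label{Prop_compare}
Let $\XX^i$ be a sequence in $\FF(I')$ and let $\eps \in (0,1)$.
Then there is a measurable set $S$ with $J \subset S \subset I'$ and $|I \setminus S| \leq \eps^2$, and a subsequence in which any two pairs are $5\eps$-close over $S$.
\end{Proposition}

\begin{proof}
Choose a time $t_1$ with $J \subset (-\infty,t_1]$ and $t_{\max} - t_1 \leq \eps^2/2$.
Extend it to a grid $t_1 > \ldots > t_m$, and for $t \leq t_1$ let $k(t)$ be the largest $k$ with $t \leq t_k$.
Since $I$ is bounded and $I'$ is dense in $I$, we can take the grid so fine that
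\begin{equation} \label{eq_grid}
 H (t_{k(t)} - t) \leq \eps^2 \qquad \text{for all} \quad t \leq t_1.
\end{equation}
Apply Proposition~\ref{Prop_tree} to each $\XX^i$.
For words $v,w$ of the same length $k \in \{1,\ldots,m\}$, consider
\[ h^i_{v,w}(t) := W_1(\nu^i_{v;t}, \nu^i_{w;t}), \qquad t \leq t_k. \]
These functions are non-decreasing by Lemma~\ref{Lem_monotone}, and they are bounded by $4mNC$.
There are finitely many choices of $v,w$.
So by Helly's theorem we may assume that all sequences $(h^i_{v,w})_i$ converge at every point.

By Egorov's theorem, they converge uniformly outside a set $E$ with $|E| \leq \eps^2/2$.
As $J$ is finite, we may take $E$ disjoint from $J$.
Let $S := (I' \cap (-\infty,t_1]) \setminus E$.
After discarding finitely many terms, any two members of the sequence, which we call $\XX^1$ and $\XX^2$, satisfy
\begin{equation} \label{eq_h}
 |h^1_{v,w}(t) - h^2_{v,w}(t)| \leq 2\eps \qquad \text{if} \quad t \in S, \quad |v| = |w| = k(t).
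\end{equation}

For $t \in S$ let $Z_t := \XX^1_t \sqcup \XX^2_t$.
Keep the given metrics on the two parts, and for $x \in \XX^1_t$, $y \in \XX^2_t$ set
\begin{equation} \label{eq_glue}
 d_t(x,y) = d_t(y,x) := \eps + \min_{|w| = k(t)} \big( W_1(\delta_x, \nu^1_{w;t}) + W_1(\nu^2_{w;t}, \delta_y) \big).
\end{equation}

\begin{Claim}
$(Z_t,d_t)$ is a complete, separable metric space.
\end{Claim}

\begin{proof}
The right side of (\ref{eq_glue}) is $1$-Lipschitz in $x$ and in $y$.
By symmetry, the only triangle inequality left to check is $d_t(x,x') \leq d_t(x,y) + d_t(x',y)$ for $x,x' \in \XX^1_t$ and $y \in \XX^2_t$.
Let $v$ and $w$ attain the minimum for $(x,y)$ and $(x',y)$, respectively.
Then
\[ d_t(x,x') \leq W_1(\delta_x, \nu^1_{v;t}) + h^1_{v,w}(t) + W_1(\nu^1_{w;t}, \delta_{x'}), \]
and by (\ref{eq_h})
\[ h^1_{v,w}(t) \leq 2\eps + h^2_{v,w}(t) \leq 2\eps + W_1(\nu^2_{v;t}, \delta_y) + W_1(\delta_y, \nu^2_{w;t}). \]
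Combining the two bounds gives the inequality.
Completeness and separability hold because the two parts have these properties and lie at distance at least $\eps$.
\end{proof}

\begin{Claim} \label{Cl_tree_close}
If $t \in S$ and $|w| \leq k(t)$, then $W_1(\nu^1_{w;t}, \nu^2_{w;t}) \leq 5\eps$ in $Z_t$.
\end{Claim}

\begin{proof}
Let $|v| = k(t)$.
By (\ref{eq_H}) and (\ref{eq_grid}), the measures $\nu^1_{v;t}$ and $\nu^2_{v;t}$ have variance at most $\eps^2$.
Use the product coupling, and bound the minimum in (\ref{eq_glue}) by the term belonging to $v$.
Then (\ref{eq_CS}) gives
\[ W_1(\nu^1_{v;t}, \nu^2_{v;t}) \leq \eps + \int W_1(\delta_x, \nu^1_{v;t}) \, d\nu^1_{v;t}(x) + \int W_1(\nu^2_{v;t}, \delta_y) \, d\nu^2_{v;t}(y) \leq 3\eps. \]
By convexity, the averages of these measures over $v \in L_{k(t)}(w)$ are also within $3\eps$ of each other.
Now apply Proposition~\ref{Prop_tree}\ref{tree_a} in both flows.
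\end{proof}

The case $w = \emptyset$ of Claim~\ref{Cl_tree_close} states that $W_1(\mu^1_t,\mu^2_t) \leq 5\eps$.
Next, let $s \leq t$ in $S$, $x \in \XX^1_t$ and $y \in \XX^2_t$, and let $w$ attain the minimum in (\ref{eq_glue}).
Then $|w| = k(t) \leq k(s)$.
So Claim~\ref{Cl_tree_close} at time $s$ and Lemma~\ref{Lem_monotone} yield
\begin{align*}
 W_1(\nu^1_{x;s}, \nu^2_{y;s})
 &\leq W_1(\nu^1_{x;s}, \nu^1_{w;s}) + 5\eps + W_1(\nu^2_{w;s}, \nu^2_{y;s}) \\
 &\leq W_1(\delta_x, \nu^1_{w;t}) + 5\eps + W_1(\nu^2_{w;t}, \delta_y)
 = d_t(x,y) + 4\eps. \qedhere
\end{align*}
\end{proof}

\subsection{Construction of the limit}

\begin{Proposition} \label{Prop_limit}
Let $J \subset S_1 \subset S_2 \subset \ldots \subset I'$, and suppose that $S_\infty := \bigcup_i S_i$ has full measure in $I$.
Let $\XX^i \in \FF(I')$ be pairs such that $\XX^i, \XX^{i+1}$ are $2^{-i}$-close over $S_i$ for all $i$.
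Then there is a pair $\XX^\infty \in \FF(S_\infty)$ such that $\XX^i, \XX^\infty$ are $2^{1-i}$-close over $S_i$ for all $i$, within spaces $Z_t$ that do not depend on $i$.
\end{Proposition}

\begin{proof}
Fix $t \in S_\infty$.
For each $i$ with $t \in S_i$, closeness provides a pseudometric $d_t$ on $\XX^i_t \sqcup \XX^{i+1}_t$.
For $x \in \XX^i_t$, $y \in \XX^j_t$ and $i < j$, set
\[ d_t(x,y) := \inf \Big\{ \sum_{k=i}^{j-1} d_t(x_k,x_{k+1}) \; : \; x_k \in \XX^k_t, \; x_i = x, \; x_j = y \Big\}. \]
A chain that reverses direction, or makes a step within one slice, can be shortened by the triangle inequality in two consecutive slices.
So $d_t$ is a pseudometric on the disjoint union of these slices, and it extends the given ones.
Let $Z_t$ be the completion of the associated metric space; it is separable.

Summing (\ref{eq_close}) along chains, we obtain
\begin{equation} \label{eq_chain}
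 W_1(\mu^i_t, \mu^j_t) \leq 2^{1-i}, \qquad W_1(\nu^i_{x;s}, \nu^j_{y;s}) \leq d_t(x,y) + 2^{1-i}
\end{equation}
for $i < j$, $s \leq t$ in $S_i$, $x \in \XX^i_t$ and $y \in \XX^j_t$.

Hence $\mu^j_t$ converges in $W_1$ to some $\mu^\infty_t \in \PP(Z_t)$.
Let $\XX^\infty_t := \supp \mu^\infty_t$.
An open ball around a point $y \in \XX^\infty_t$ has positive $\mu^j_t$-measure for all large $j$.
So there are points $y^j \in \XX^j_t$ with $y^j \to y$.
For $s \leq t$ in $S_\infty$, the measures $\nu^j_{y^j;s}$ form a Cauchy sequence by (\ref{eq_chain}), and we define
\[ \nu^\infty_{y;s} := \lim_{j \to \infty} \nu^j_{y^j;s} \in \PP(Z_s). \]
By Lemma~\ref{Lem_monotone}, this limit does not depend on the choice of the $y^j$, and it is $1$-Lipschitz in $y$.
The bounds (\ref{eq_chain}) persist for $j = \infty$.
This is the asserted closeness, so it remains to show that $\XX^\infty \in \FF(S_\infty)$.
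Property~\ref{ax_1} of Definition~\ref{Def_flow} is clear.

\medskip
\emph{Property~\ref{ax_3} and the conjugate heat flow.}
Suppose that $\alpha^i \in \PP(\XX^i_t)$ converge to $\alpha \in \PP(\XX^\infty_t)$ in $W_1$, all with finite first moments.
Integrate (\ref{eq_chain}), with $j = \infty$, against an optimal coupling of $\alpha^i, \alpha$.
By convexity,
\begin{equation} \label{eq_commute}
 W_1 \Big( \int \nu^i_{x;s} \, d\alpha^i(x), \int \nu^\infty_{y;s} \, d\alpha(y) \Big) \leq W_1(\alpha^i,\alpha) + 2^{1-i} \longrightarrow 0.
\end{equation}
The choice $\alpha^i = \mu^i_t$ shows that $\mu^\infty_s = \int \nu^\infty_{y;s} \, d\mu^\infty_t(y)$.
Therefore the continuous, non-negative function
\[ y \longmapsto \int \dist(\cdot, \XX^\infty_s) \, d\nu^\infty_{y;s} \]
has $\mu^\infty_t$-integral zero, and so it vanishes on $\XX^\infty_t = \supp \mu^\infty_t$.
Thus $\nu^\infty_{y;s} \in \PP(\XX^\infty_s)$.
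Now let $z \in \XX^\infty_{t'}$ with $t' \geq t$, and choose $z^i \in \XX^i_{t'}$ with $z^i \to z$.
Then (\ref{eq_commute}) with $\alpha^i = \nu^i_{z^i;t}$ gives Property~\ref{ax_3}.

\medskip
\emph{Property~\ref{ax_2}.}
Let $s < t$ and $x,y \in \XX^\infty_t$, and choose $x^i \to x$, $y^i \to y$.
The right side of (\ref{eq_gradient}) is a continuous function of the integral and the distance that appear in it.
So if $u : Z_s \to [0,1]$ is continuous and (\ref{eq_gradient}) holds for $u$ at $x^i,y^i$ for all large $i$, then it holds for $u$ at $x,y$.

If $\sigma > 0$, extend $f$ from $\XX^\infty_s$ to $Z_s$ with the same Lipschitz constant and apply this observation to $u = \Phi \circ f$.
If $\sigma = 0$, the observation applies to every continuous $u : Z_s \to [0,1]$.
These functions are dense, with respect to the norm of $L^1(\nu^\infty_{x;s} + \nu^\infty_{y;s})$, among the Borel functions with values in $[0,1]$.
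Hence (\ref{eq_gradient}) holds for those as well.

\medskip
\emph{The conditions of Definition~\ref{Def_class}.}
The bounds (\ref{eq_H}) and (\ref{eq_Var_mu}) pass to the limit by lower semicontinuity of the variance.
This gives $H$-concentration and the variance condition in both cases.
If $t_{\max} \in J$, the bound on $\omega_{\mu_{t_{\max}}}$ passes to the limit by Lemma~\ref{Lem_closed}, applied in $Z_{t_{\max}}$.
\end{proof}

\section{The compactness theorem} \label{sec_main}
\subsection{Statement of the main results}
We can now state the theorem in full.

\begin{Theorem} \label{Thm_main}
Let $I \subset \IR$ be a bounded interval and let $J \subset I$ be finite.
Let $H,V \geq 0$, $r > 0$ and $b : (0,1] \to (0,1]$.
Then $\IF^J_I(H,V,b,r)$ is compact with respect to $d^J_{\IF}$.

More precisely, every sequence in this set has a subsequence $\XX^i$ with the following property.
There are a pair $\XX^\infty$ in the same set and measurable sets $J \subset S_1 \subset S_2 \subset \ldots \subset I$ such that $|I \setminus S_i| \leq 4^{1-i} r^2$ and such that $\XX^i, \XX^\infty$ are $2^{1-i}r$-close over $S_i$.
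The ambient spaces $Z_t$ can be chosen independently of $i$.
\end{Theorem}

Consider now a super Ricci flow on a closed, connected $n$-manifold $M$, with heat kernel $K$.
Set $\XX_t := (M,d_{g_t})$, and for $x \in \XX_t$ set $\nu_{x;t} := \delta_x$ and $d\nu_{x;s} := K(x,t;\cdot,s) \, dg_s$ if $s<t$.
Property~\ref{ax_3} of Definition~\ref{Def_flow} is the semigroup property of $K$.
We quote two estimates.
The gradient estimate (\ref{eq_gradient}) is \cite[Theorem~4.1]{Bam20a}; it is stated there for smooth data, and the general case follows by approximation.
The concentration bound (\ref{eq_H}) with
\[ H = H_n := \tfrac12 (n-1)\pi^2 + 4 \]
is \cite[Corollary~3.8]{Bam20a}.
So $\XX$ is an $H_n$-concentrated metric flow.
Each positive solution $v$ of the conjugate heat equation with unit mass defines a conjugate heat flow $d\mu_t = v_t \, dg_t$ of full support.

\begin{Corollary} \label{Cor_SRF}
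Let $(M^i,(g^i_t))$ be super Ricci flows on closed, connected $n$-manifolds, and let $\XX^i$ be the associated metric flows.
\begin{enumerate}[label=(\alph*)]
\item \label{Cor_a} Suppose that the flows are defined over a bounded interval $I$, and let $J \subset I$ be finite.
Equip them with conjugate heat flows $v^i_t \, dg^i_t$ that satisfy the final-time condition of Definition~\ref{Def_class} for fixed $V,b,r$.
Then a subsequence converges in $d^J_{\IF}$ to an element of $\IF^J_I(H_n,V,b,r)$.
\item \label{Cor_b} Suppose that the flows are defined over $(-T,0]$ with $T < \infty$, and let $x^i \in \XX^i_0$.
Then for every finite $J \subset (-T,0)$, a subsequence of the pairs $(\XX^i, (\nu^i_{x^i;t})_{t \in (-T,0)})$ converges in $d^J_{\IF}$ to an $H_n$-concentrated metric flow pair with $\Var(\mu^\infty_t) \leq H_n|t|$.
\end{enumerate}
\end{Corollary}

\subsection{Proofs of the main results}

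\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Divide distances by $r$ and times by $r^2$.
This preserves the axioms and $H$-concentration, and it divides $d^J_{\IF}$ by $r$.
So we may assume that $r = 1$.

Given a sequence in $\IF^J_I(H,V,b,1)$, choose representatives that satisfy Definition~\ref{Def_class}.
Let $I'$ be the intersection of their sets of times, with $t_{\max}$ removed if $t_{\max} \notin J$.
Then $I'$ has full measure and contains $J$.
The restrictions of the pairs to $I'$ represent the same classes and belong to $\FF(I')$.

Apply Proposition~\ref{Prop_compare} with $\eps = 2^{-i}/5$ for $i = 1,2,\ldots$, each time to the subsequence obtained in the previous step, and pass to a diagonal sequence $\XX^i$.
Then $\XX^i, \XX^{i+1}$ are $2^{-i}$-close over a measurable set $S'_i \supset J$ with $|I \setminus S'_i| \leq 4^{-i}$.
The sets $S_i := \bigcap_{j \geq i} S'_j$ increase, contain $J$, and satisfy $|I \setminus S_i| \leq 4^{1-i}$.
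Proposition~\ref{Prop_limit} now provides $\XX^\infty$, and (\ref{eq_close_dF}) gives
\[ d^J_{\IF}(\XX^i,\XX^\infty) \leq 2^{2-i} \longrightarrow 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_SRF}]
Assertion~\ref{Cor_a} is a special case of Theorem~\ref{Thm_main}.
In Assertion~\ref{Cor_b} we have $\Var(\nu^i_{x^i;t}) \leq H_n|t|$ by (\ref{eq_H}).
So the theorem applies with $I = (-T,0)$, $V = 0$ and $r = 1$, and the bound on the limit is (\ref{eq_Var_mu}).
\end{proof}

\begin{Remark}
The argument also covers intervals $I$ that are unbounded below, and hence the case $T = \infty$ of Corollary~\ref{Cor_SRF}\ref{Cor_b}.
Choose an exhaustion $J \subset I_1 \subset I_2 \subset \ldots$ of $I$ by sets of the form $I_i = I \cap (a_i,\infty)$.
In the $i$-th step of the diagonal argument, apply Proposition~\ref{Prop_compare} to the restrictions to $I_i$.
This gives $|I_i \setminus S_i| \leq 4^{1-i}$.
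The proof of Proposition~\ref{Prop_limit} does not use that $I$ is bounded.
We obtain one subsequence and one limit pair over $I$ such that $\IF$-convergence holds on every $I_k$.
\end{Remark}

\end{document}
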